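\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{Quasistatic nonlinear viscoelasticity:\\
a short proof of convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the quasistatic motion of a viscoelastic bar with fixed ends and a
non-monotone elastic stress. Ball and \c{S}eng\"ul proved that every solution
tends to an equilibrium if the stress is nondegenerate in the sense of Andrews
and Ball, or if it is real analytic, cubic-like and nondegenerate in a weaker
sense. We give a short, self-contained proof in which the energy is the only
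Lyapunov function. Its dissipation forces the strain rate to zero at almost
every material point. If the mean stress oscillated, almost every point would
therefore stay in one phase during each sufficiently late passage across an
interval of regular values, and conservation of length would contradict
nondegeneracy. This yields a single criterion for convergence that contains
both cases.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns the long-time behaviour of a viscoelastic bar whose inertia
is neglected and whose ends are held fixed. The deformation $y(x,t)$, $0<x<1$,
satisfies
\begin{equation}\label{e:bar}
\big(\sigma(y_x)+y_{xt}\big)_x=0,\qquad y(0,t)=0,\quad y(1,t)=\mu>0,
\end{equation}
where $\sigma=W'$ is the elastic stress and $W$ is the stored energy. For the
strain $p=y_x$ this reads
\begin{equation}\label{e:p}
p_t(x,t)=c(t)-\sigma(p(x,t)),\qquad c(t)=\int_0^1\sigma(p(x,t))\,dx,
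\end{equation}
with the length constraint $\int_0^1p(x,t)\,dx=\mu$.

In models of solid phase transformations $\sigma$ is not monotone
\citep{Ericksen}. The equilibria can then form continua, and decay of the
energy does not by itself single out a limit. The main result of \citet{BS} is
that, for all nonnegative initial data in $L^2(0,1)$, the solution nevertheless
converges to one equilibrium in each of two cases. In the first, $\sigma$
satisfies a nondegeneracy condition going back to \citet{AB}. In the second,
$\sigma$ is real analytic and cubic-like and satisfies a weaker condition.
These are Proposition~11 and Theorem~8 of their paper, in the numbering of the
arXiv version, and they are stated together as Theorem~\ref{t:main} below. Our
aim is to prove this theorem in a simpler way.

The proof of Ball and \c{S}eng\"ul refines the method of \citet{AB} and
\citet{NCP}. One shows that
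\begin{equation}\label{e:family}
\int_0^1\!\int_1^{p(x,t)}F(\sigma(z))\,dz\,dx
\end{equation}
has a limit as $t\to\infty$ for every smooth $F$, and extends this to
characteristic functions of intervals. These limits are expressed through the
volume fractions of the phases, and by varying the endpoints of the intervals
one deduces that the volume fractions converge. The length constraint then
gives convergence of $c(t)$, and a lemma of \citet{NCP} on asymptotically
autonomous equations gives convergence of $p$.

Other convergence results place restrictions on the initial data.
\citet{Pego92} treats data with finitely many values, and \citet{PP} simplify
his proof by means of a gradient inequality. \citet{HMNW} treat bistable
nonlinearities and bounded data whose level sets are null. \citet{PP} also
construct solutions that do not converge, so for general data some hypothesis
of nondegeneracy is needed. For recent work on existence when the viscosity
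depends on the strain, see \citet{MS}.

Our observation is that the volume fractions need not be shown to converge. It
is enough that they are almost constant during a \emph{single} late passage of
$c(t)$ across an interval of regular values of $\sigma$, and this follows from
the energy alone. Indeed, exchanging the order of integration in the total
dissipation shows that $\sigma(p(x,t))-c(t)\to0$ for almost every $x$. During a
late passage the continuous path $p(x,\cdot)$ is thus confined to one branch of
$\sigma^{-1}$. Integrating in $x$, we find a convex combination of the branches
that is identically equal to $\mu$, which both nondegeneracy conditions forbid.
The functionals \eqref{e:family}, the analysis of their limits and the lemma on
asymptotically autonomous equations all drop out, and no compactness of the
orbit is used.

The closest antecedent of this argument is a step in the finite-dimensional
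proof of \citet{Pego92}; see also \citet[Section~3]{PP}. There the same
relation between the branches is read off from a curve of equilibria in the
$\omega$-limit set. That step uses the fact that, for finitely many values,
nearby regular equilibria have the same arrangement of phases. This is false
in $L^2(0,1)$, and the pointwise decay of $p_t$ takes its place. The decay of
$p_t$ in $L^2(0,1)$ is known \citep[Proposition~7]{BS}, and we apply the same
reasoning at each $x$. Studying such problems one material point at a time is
an idea found in \citet{Pego87} and \citet{NCP}.

So that nothing need be quoted from these papers, we prove existence,
uniqueness and bounds for solutions in Section~\ref{s:exist}. We keep the
approximation scheme of Ball and \c{S}eng\"ul, and shorten their estimates by
comparing $\sigma$ with two affine functions. The proof of convergence is in
Section~\ref{s:asymp}, and uses only the statement of Theorem~\ref{t:exist}.

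\section{Existence and universal bounds}\label{s:exist}

We write $\|\cdot\|$ for the norm of $L^2(0,1)$, and work in the closed set
\[
X=\Big\{q\in L^2(0,1):\ q\ge0\ \text{a.e.},\ \int_0^1q\,dx=\mu\Big\}.
\]
Solutions are understood as in \citet{BS}.

\begin{definition}\label{d:sol}
A measurable function $p=p(x,t)$ is a \emph{solution} on $[0,T]$ if
\begin{itemize}
\item[(i)] $p\in C([0,T];X)$, $p>0$ a.e., and
$\sigma(p(\cdot,t))\in L^1(0,1)$ for a.e.\ $t$;
\item[(ii)] for a.e.\ $x$, the function $p(x,\cdot)$ is locally absolutely
continuous on $(0,T]$ and satisfies \eqref{e:p} for a.e.\ $t$.
\end{itemize}
It is a \emph{global} solution if this holds for every $T>0$.
\end{definition}

\subsection{Assumptions and uniqueness}

Except in Section~\ref{s:lambda}, we suppose that
$\sigma:(0,\infty)\to\mathbb R$ has the following properties.
\begin{itemize}
\item[(A1)] $\sigma$ is Lipschitz on compact subsets of $(0,\infty)$.
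\item[(A2)] $\lim_{z\to0+}\sigma(z)=-\infty$.
\item[(A3)] $\sigma$ is nondecreasing on $(0,\theta]$ and on
$[1/\theta,\infty)$, for some $\theta\in(0,1)$.
\item[(A4)] For all large $z$ we have $\sigma(z)>0$ and
$G(z):=\int_z^\infty d\zeta/\sigma(\zeta)<\infty$.
\end{itemize}
These follow from the standing hypotheses of the convergence theorem of Ball
and \c{S}eng\"ul: (A1), (A2) and (A4) are their (H1), (H2) and (U2), while (A3)
is weaker than their (L1) and (U1).

For large $z$, (A3) gives $z/(2\sigma(z))\le G(z/2)$, and hence
\begin{equation}\label{e:super}
\sigma(z)/z\to\infty\quad\text{as }z\to\infty.
\end{equation}
Also, if $\lambda\ge0$ is a Lipschitz constant for $\sigma$ on
$[\theta,1/\theta]$, then $W$ is $\lambda$-convex, that is,
\begin{equation}\label{e:lambda}
h(z):=\sigma(z)+\lambda z\quad\text{is nondecreasing on }(0,\infty).
\end{equation}
This gives the usual stability estimate \citep{Brezis}, and with it uniqueness.

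\begin{lemma}\label{l:stab}
Any two solutions $p,q$ on $[0,T]$ satisfy
\[
\|p(t)-q(t)\|\le e^{\lambda t}\|p(0)-q(0)\|,\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Let $c_p,c_q$ be the two mean stresses. Given $t_0\in(0,T]$, there is an $x$ as
in Definition~\ref{d:sol}(ii) with $p(x,t_0)>0$, and so
$c_p=p_t(x,\cdot)+\sigma(p(x,\cdot))$ is integrable near $t_0$. Thus $c_p$, and
likewise $c_q$, belongs to $L^1(\tau,T)$ for every $\tau>0$. By
\eqref{e:lambda}, the difference $w=p-q$ satisfies
\[
\tfrac12(w^2)_t\le\lambda w^2+(c_p-c_q)w.
\]
Integrate over $(0,1)\times(\tau,t)$. The last term contributes nothing, since
$\int_0^1w\,dx=0$. Now apply Gr\"onwall's inequality and let $\tau\to0$.
\end{proof}

\subsection{Initial data with finitely many values}

There are constants $r,R>0$ such that $\sigma>0$ on $[R,\infty)$ and
\begin{align}
\sigma(z)&\ge\sigma(m)+z-\frac\mu2
 &&\text{for } 0<m\le r,\ z\ge m,\label{e:low}\\
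\sigma(z)&\le\sigma(M)\Big(\frac12+\frac{z}{4\mu}\Big)
 &&\text{for } M\ge R,\ 0<z\le M.\label{e:up}
\end{align}
Indeed, by (A2), (A3) and \eqref{e:super} we have
$\sigma(m)=\min_{[m,\infty)}\sigma$ for small $m$, and
$\sigma(M)=\max_{(0,M]}\sigma>0$ for large $M$. This gives \eqref{e:low} for
$z\le\mu/2$ and \eqref{e:up} for $z\ge2\mu$. For the remaining $z$, note that
$\sigma(z)-z$ is bounded below on $[\mu/2,\infty)$ while
$\sigma(m)\to-\infty$ as $m\to0$, and that $\sigma$ is bounded above on
$(0,2\mu]$ while $\sigma(M)\to\infty$ as $M\to\infty$. For $t>0$ put
\[
\varepsilon(t)=\min\{r,\mu t/2\},\qquad
E(t)=\min\{z\ge R:\ G(z)\le t/4\}.
\]
These functions are continuous and positive, $\varepsilon$ is nondecreasing,
and $E$ is nonincreasing.

\begin{lemma}\label{l:finite}
If $p_0\in X$ takes finitely many values, all positive, then there is a global
solution with $p(0)=p_0$, and
\begin{equation}\label{e:bounds}
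\varepsilon(t)\le p(x,t)\le E(t)\quad\text{for }t>0.
\end{equation}
\end{lemma}

\begin{proof}
For functions that are constant on the level sets of $p_0$, \eqref{e:p} is a
finite system of ordinary differential equations, locally Lipschitz in the
positive orthant, which conserves $\int_0^1p\,dx$. Take its maximal solution.
The components all solve the scalar equation $\dot z=c(t)-\sigma(z)$, so they
cannot cross. The smallest value $m(t)$ and the largest value $M(t)$ therefore
solve this equation too. Putting $z=p(x,t)$ in \eqref{e:low} and \eqref{e:up}
and integrating in $x$, we get
\[
\dot m\ge\frac\mu2\quad\text{when }m\le r,\qquad\qquad
\dot M\le-\frac{\sigma(M)}4\quad\text{when }M\ge R.
\]
Hence $m(t)\ge\min\{r,m(0)+\mu t/2\}$. If $M(t)>R$, then $M$ is decreasing on
$[0,t]$ and $G(M(t))\ge t/4$. So the values stay in a compact subset of
$(0,\infty)$, the solution is global, and \eqref{e:bounds} holds.
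\end{proof}

\subsection{Arbitrary initial data}

\begin{theorem}\label{t:exist}
For every $p_0\in X$ there is a unique global solution with $p(0)=p_0$. Its
mean stress $c$ is continuous on $(0,\infty)$. For a.e.\ $x$, the function
$p(x,\cdot)$ is $C^1$ on $(0,\infty)$ and satisfies \eqref{e:p} and
\eqref{e:bounds} for all $t>0$.
\end{theorem}

\begin{proof}
Approximate $p_0$ in $L^2$ by positive simple functions, rescaled to have mean
$\mu$. By Lemmas~\ref{l:stab} and~\ref{l:finite}, the corresponding solutions
$p^N$ converge in $C([0,T];X)$, for every $T$, to a limit $p$ that obeys
\eqref{e:bounds} a.e.\ in $x$ for each $t>0$. Since $\sigma$ is Lipschitz on
$[\varepsilon(\tau),E(\tau)]$, we have $\sigma(p^N)\to\sigma(p)$ in
$C([\tau,T];L^2)$ for $0<\tau<T$. So $c$ is continuous and, for each $t>0$,
\begin{equation}\label{e:integral}
p(x,t)=p(x,1)+\int_1^t\big(c(s)-\sigma(p(x,s))\big)\,ds
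\quad\text{for a.e. }x.
\end{equation}
Take the right-hand side as the representative of $p$. By Fubini's theorem, for
a.e.\ $x$ it is locally absolutely continuous in $t$ and satisfies \eqref{e:p}
and \eqref{e:bounds} for a.e.\ $t$. By continuity it is then $C^1$ and
satisfies both for all $t>0$. Uniqueness is contained in Lemma~\ref{l:stab}.
\end{proof}

\subsection{Existence under weaker assumptions}\label{s:lambda}

This subsection is not used in the proof of convergence and may be skipped.
Existence holds without (A3) and (A4) \citep[Theorem~5]{BS}, and we note that
the same scheme reaches this result too. Uniform integrability replaces the
identification of a weak limit by monotonicity; the estimate of the energy is
that of \citet{Brezis}.

\begin{proposition}\label{p:lambda}
Assume only {\rm(A1)}, {\rm(A2)} and \eqref{e:lambda}. For every $p_0\in X$
there is a unique global solution with $p(0)=p_0$, and $p(t)$ depends
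continuously on $(p_0,t)$. For $t\ge\tau>0$,
\[
\int_0^1W(p(x,t))\,dx+\int_\tau^t\|p_s(s)\|^2\,ds
=\int_0^1W(p(x,\tau))\,dx<\infty.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{l:stab} still applies, and gives uniqueness and continuous
dependence. Fix $T>1$ and take $p^N$ as above. Comparison with the constant
solution $\mu$ gives $\|p^N(t)\|\le B$, uniformly in $N$ and $t\le T$, as long
as $p^N$ exists. The function $Q(z)=z-\mu/2-\mu z^2/(4B^2)$ is negative outside
a compact subset of $(0,\infty)$. So by \eqref{e:lambda} and (A2) there is
$r>0$ with
\[
\sigma(z)-\sigma(m)\ge4(\lambda+1)Q(z)-\lambda z
\quad\text{for }0<m\le r,\ z\ge m.
\]
Integration in $x$ shows that $m=\min p^N$ satisfies $\dot m\ge\mu$ when
$m\le r$. The length constraint bounds each of the finitely many values from
above. Hence $p^N$ exists on $[0,T]$, $p^N\ge\min\{r,\mu t\}$, and $p^N\to p$
in $C([0,T];X)$.

Let $g(z)=(z-\mu)(h(z)-h(\mu))\ge0$. The identity
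\[
\frac12\frac{d}{dt}\|p^N-\mu\|^2=\lambda\|p^N-\mu\|^2-\int_0^1g(p^N)\,dx
\]
bounds $\int_0^T\!\int_0^1g(p^N)\,dx\,dt$ uniformly in $N$. Since
$|\sigma(z)|=o(g(z)+z^2)$ as $z\to\infty$, the functions $\sigma(p^N)$ are
uniformly integrable on $D=(0,1)\times(\tau,T)$. By Vitali's theorem they
converge to $\sigma(p)$ in $L^1(D)$. Thus \eqref{e:integral} holds, and its
right-hand side is a solution.

Finally, \eqref{e:lambda} gives $-C(1+z^2)\le W(z)\le g(z)+C(1+z^2)$. As
$\frac{d}{dt}\int_0^1W(p^N)\,dx=-\|p^N_t\|^2$, the energy of $p^N$ at time
$\tau$ is at most its average over $(0,\tau)$, which is bounded above uniformly
in $N$. Consequently $p_t\in L^2(D)$, and $W(p(\tau))\in L^1(0,1)$ by Fatou's
lemma. Evaluating $c=p_t+\sigma(p)$ at one typical $x$ shows that
$c\in L^2(\tau,T)$. We may therefore integrate $W(p)_t=cp_t-p_t^2$ in $x$ and
$t$, and $\int_0^1p_t\,dx=0$ gives the result.
\end{proof}

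\section{Long-time behaviour of solutions}\label{s:asymp}

We return to (A1)--(A4), fix $p_0\in X$, and let $p$ be the solution given by
Theorem~\ref{t:exist}. For $t\ge1$ its values lie in the compact interval
$K=[\varepsilon(1),E(1)]\subset(0,\infty)$. An \emph{equilibrium} is a function
$\bar p\in X$ such that $\bar p>0$ and $\sigma(\bar p)$ is constant almost
everywhere.

\subsection{Pointwise decay of the strain rate}

\begin{lemma}\label{l:decay}
For a.e.\ $x\in(0,1)$,
\begin{equation}\label{e:decay}
\sigma(p(x,t))-c(t)\to0\quad\text{as }t\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge1$ we have $|p_t|\le2\max_K|\sigma|$. Hence $p$, $\sigma(p)$, $c$ and
$p_t=c-\sigma(p)$ are in turn bounded and Lipschitz in $t\ge1$, uniformly in
$x$. Since $\int_0^1p_t\,dx=0$,
\[
\frac{d}{dt}\int_0^1W(p)\,dx=\int_0^1(\sigma(p)-c)\,p_t\,dx
=-\int_0^1p_t^2\,dx.
\]
As $W$ is bounded on $K$, Tonelli's theorem gives
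\[
\int_0^1\Big(\int_1^\infty p_t(x,t)^2\,dt\Big)\,dx<\infty.
\]
So for a.e.\ $x$ the function $f=p_t(x,\cdot)^2$ is integrable on $[1,\infty)$.
It is also nonnegative and Lipschitz, with constant $L$ say, and therefore
$f(t)^2\le2L\int_t^\infty f(s)\,ds\to0$. (This last step is the familiar lemma
of Barb\u{a}lat.)
\end{proof}

\subsection{A criterion for convergence}

Suppose now that $\sigma$ is $C^1$. Call a nonempty open interval $J$
\emph{regular} if it contains no critical value of $\sigma$. By (A2) and
\eqref{e:super}, the map $\sigma:(0,\infty)\to\mathbb R$ is proper and onto.
Its critical values thus form a closed set, which is null by Sard's theorem, so
every nonempty open interval contains a regular one.

If $J$ is regular, then $\sigma$ is strictly monotone on each component of
$\sigma^{-1}(J)$ and, being proper, maps it onto $J$. There are finitely many
components $I_1<\dots<I_n$, because the preimage of a regular value is compact
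and discrete. We call them the \emph{phases}, and we call the $C^1$ inverses
$p_i:J\to I_i$ of $\sigma$ the \emph{branches}. Our hypothesis is the
following.

\medskip\noindent
{\bf(N)} There is no regular interval $J$ on which
\begin{equation}\label{e:relation}
\sum_{i=1}^n\mu_i\,p_i(\gamma)=\mu\quad\text{for all }\gamma\in J,
\end{equation}
with constants $\mu_i\ge0$ such that $\sum_{i=1}^n\mu_i=1$.

\begin{theorem}\label{t:criterion}
Let $\sigma$ be $C^1$ and not constant on any open interval, and assume
{\rm(A1)--(A4)} and {\rm(N)}. Then for every $p_0\in X$ the solution converges
to an equilibrium as $t\to\infty$, both almost everywhere and in $L^2(0,1)$.
\end{theorem}

\begin{proof}
(\emph{Convergence of the mean stress.}) The function $c$ is bounded and
continuous on $[1,\infty)$. Suppose that it has no limit. Choose a regular
interval $J$ and numbers $a<b$ with
\[
[a,b]\subset J\subset\Big(\liminf_{t\to\infty}c(t),\
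\limsup_{t\to\infty}c(t)\Big).
\]
Then $c$ passes from $a$ to $b$ at arbitrarily late times, so there are
intervals $[s_j,t_j]$ with $s_j\to\infty$ and $c([s_j,t_j])=[a,b]$. Let
$\chi_{ij}$ be the characteristic function of $\{x:p(x,s_j)\in I_i\}$. Passing
to a subsequence, we may assume that
\[
\int_0^1\chi_{ij}\,dx\to\mu_i\ge0\quad\text{as }j\to\infty,\qquad 1\le i\le n.
\]

Given $\gamma\in[a,b]$, pick $\tau_j\in[s_j,t_j]$ with $c(\tau_j)=\gamma$. Fix
an $x$ for which $p(x,\cdot)$ is continuous and \eqref{e:decay} holds. For all
large $j$, depending on $x$, we have $\sigma(p(x,t))\in J$ throughout
$[s_j,t_j]$. The connected set $p(x,[s_j,t_j])$ then lies in a single phase. In
particular $p(x,\tau_j)$ is in the same phase as $p(x,s_j)$, so that
\[
\sum_{i=1}^n\chi_{ij}(x)=1,\qquad
p(x,\tau_j)=\sum_{i=1}^n\chi_{ij}(x)\,p_i\big(\sigma(p(x,\tau_j))\big).
\]
Moreover $\sigma(p(x,\tau_j))\to\gamma$ by \eqref{e:decay}. Thus, for a.e.\
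$x$,
\[
\sum_{i=1}^n\chi_{ij}(x)\to1,\qquad
p(x,\tau_j)-\sum_{i=1}^n\chi_{ij}(x)\,p_i(\gamma)\to0 .
\]
Integrating in $x$, we obtain $\sum_i\mu_i=1$ and
$\mu=\sum_i\mu_ip_i(\gamma)$ by bounded convergence. The $\mu_i$ were chosen
before $\gamma$, so this contradicts (N) on $(a,b)$. Hence $c(t)$ has a limit
$\bar c$.

(\emph{Convergence of the strain.}) By Lemma~\ref{l:decay},
$\sigma(p(x,t))\to\bar c$ for a.e.\ $x$. The limit points of $p(x,t)$ as
$t\to\infty$ form a nonempty subinterval of $K$, on which $\sigma=\bar c$. This
interval must be a single point $\bar p(x)$. By bounded convergence
$p(t)\to\bar p$ in $L^2(0,1)$, so $\bar p$ belongs to $X$ and is an
equilibrium.
\end{proof}

\subsection{Nondegenerate and cubic-like stresses}

It remains to check (N) under the hypotheses of Ball and \c{S}eng\"ul. Case (a)
below is their condition (NC), and case (b) consists of their (C1), (C2) and
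(NC3). In case (b) we follow their Proposition~12 in continuing
\eqref{e:relation} to the critical values, where we use Taylor's formula.

\begin{theorem}[Ball and \c{S}eng\"ul]\label{t:main}
Assume {\rm(A1)--(A4)} and one of the following.
\begin{itemize}
\item[\rm(a)] $\sigma$ is $C^1$, $\meas\{z:\sigma'(z)=0\}=0$, and the
derivatives $p_1',\dots,p_n'$ of the branches are linearly independent on every
interval $[\alpha,\beta]$, $\alpha<\beta$, that contains no critical value.
\item[\rm(b)] $\sigma$ is real analytic and has exactly two critical points
$z_1<z_2$. At both of them $\sigma''\ne0$, and
$c_-:=\sigma(z_2)<\sigma(z_1)=:c_+$. The three branches on $(c_-,c_+)$ satisfy
$p_1+p_2+p_3\not\equiv3\mu$.
\end{itemize}
Then for every $p_0\in X$ the solution converges to an equilibrium as
$t\to\infty$, both almost everywhere and in $L^2(0,1)$.
\end{theorem}

\begin{proof}
In neither case is $\sigma$ constant on an open interval. By
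Theorem~\ref{t:criterion} it suffices to rule out \eqref{e:relation} with
$\sum_i\mu_i=1$.

(a) Differentiating \eqref{e:relation} gives the nontrivial relation
$\sum_i\mu_ip_i'=0$ on $J$, contrary to the hypothesis.

(b) A single branch is never constant, so $J\subset(c_-,c_+)$ and $n=3$. The
branches are real analytic on $(c_-,c_+)$, and hence \eqref{e:relation} holds
on all of this interval. Put $\gamma=c_+-\frac12|\sigma''(z_1)|\delta^2$ and
let $\delta\to0+$. By Taylor's formula at $z_1$, and because $p_3$ is smooth
across $c_+$,
\[
p_1(\gamma)=z_1-\delta+o(\delta),\quad
p_2(\gamma)=z_1+\delta+o(\delta),\quad
p_3(\gamma)=p_3(c_+)+O(\delta^2).
\]
The coefficient of $\delta$ in \eqref{e:relation} must vanish, so
$\mu_1=\mu_2$. The same expansion at $c_-$ gives $\mu_2=\mu_3$. Thus each
$\mu_i$ equals $\frac13$ and $p_1+p_2+p_3\equiv3\mu$, contrary to the
hypothesis.
\end{proof}

\section{Discussion}

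In the method of \citet{AB}, linear independence is used twice: first to show
that the volume fractions converge, and then to exclude \eqref{e:relation}.
\citet{BS} avoid the first use when there are at most three branches. The proof
of Theorem~\ref{t:criterion} avoids it for any number of branches, because it
needs no information about what happens between one passage of $c(t)$ and the
next. This is why (N) has to exclude only convex combinations of the branches,
and only those equal to the prescribed length $\mu$.

The positivity of $p$ plays no role in Section~\ref{s:asymp}. The arguments
there apply without change to bounded solutions when $\sigma$ is defined on
$\mathbb R$ and $\sigma(z)\to\pm\infty$ as $z\to\pm\infty$. For
$\sigma(z)=z^3-z$ the three branches sum to zero, so such solutions converge
whenever $\mu\ne0$, as in \citet[Proposition~10]{BS}. For $\mu=0$ the relation
\eqref{e:relation} holds with weights $\frac13,\frac13,\frac13$. In this case
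\citet{PP} construct bounded solutions that do not converge, and their
Proposition~1 shows that the same three fractions must already be present in
the initial data. Translating their example to positive strains, and modifying
$\sigma$ outside its range so that (A1)--(A4) hold, one sees that (N) cannot be
omitted from Theorem~\ref{t:criterion}.

\begin{thebibliography}{99}

\bibitem[Andrews and Ball(1982)]{AB}
Andrews, G. and Ball, J.~M. (1982).
Asymptotic behaviour and changes of phase in one-dimensional nonlinear
viscoelasticity.
\emph{J. Differential Equations}, 44:306--341.

\bibitem[Ball and \c{S}eng\"ul(2015)]{BS}
Ball, J.~M. and \c{S}eng\"ul, Y. (2015).
Quasistatic nonlinear viscoelasticity and gradient flows.
\emph{J. Dynam. Differential Equations}, 27:405--442. arXiv:1401.2715.

\bibitem[Brezis(1973)]{Brezis}
Brezis, H. (1973).
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les
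espaces de Hilbert}. North-Holland, Amsterdam.

\bibitem[Ericksen(1975)]{Ericksen}
Ericksen, J.~L. (1975).
Equilibrium of bars.
\emph{J. Elasticity}, 5:191--201.

\bibitem[Hilhorst et~al.(2016)]{HMNW}
Hilhorst, D., Matano, H., Nguyen, T.~N., and Weber, H. (2016).
On the large time behavior of the solutions of a nonlocal ordinary differential
equation with mass conservation.
\emph{J. Dynam. Differential Equations}, 28:707--731. arXiv:1501.05103.

\bibitem[Mielke and Sumners(2026)]{MS}
Mielke, A. and Sumners, B. (2026).
Gradient-flow characterizations of one-dimensional quasistatic viscoelasticity
with Bhattacharya-like viscosity. arXiv:2605.10463.

\bibitem[Novick-Cohen and Pego(1991)]{NCP}
Novick-Cohen, A. and Pego, R.~L. (1991).
Stable patterns in a viscous diffusion equation.
\emph{Trans. Amer. Math. Soc.}, 324:331--351.

\bibitem[Park and Pego(2025)]{PP}
Park, S. and Pego, R.~L. (2025).
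Convergence and non-convergence in a nonlocal gradient flow.
\emph{J. London Math. Soc.}, 111. arXiv:2308.04281.

\bibitem[Pego(1987)]{Pego87}
Pego, R.~L. (1987).
Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility
and stability.
\emph{Arch. Rational Mech. Anal.}, 97:353--394.

\bibitem[Pego(1992)]{Pego92}
Pego, R.~L. (1992).
Stabilization in a gradient system with a conservation law.
\emph{Proc. Amer. Math. Soc.}, 114:1017--1024.

\end{thebibliography}
\end{document}
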